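\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cz}{\mathcal Z}
\newcommand{\cl}{\mathcal L}
\newcommand{\cw}{\mathcal W}
\newcommand{\ca}{\mathcal A}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{\bf The Dyon Wall-Crossing Group for\\ Arbitrary Charges and Orbifold Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng and Hollands derived the wall-crossing group of unit torsion dyons on
$K3\times T^2$ from a five-brane network. We classify the walls of marginal
stability, and the group generated by their reflections, for every quarter-BPS
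charge in the level-matched $\Z_N$ CHL orbifolds, for every $N$. Up to a
rational change of frame the walls are classified by three integers $(M,D,R)$,
where $M$ divides $N$ and $D$ divides the torsion. The reflections generate a
discrete group if $D$ divides $4$, and a dense group otherwise. Whenever they
preserve the set of walls, they generate the Weyl group of the lattice
$U(k)\oplus A_1$ with $k=4M/D$. We also construct the supersymmetric networks
for $N>4$, whose existence had been doubted, and explain why the symmetry group
of a chamber becomes infinite.
\end{abstract}

\tableofcontents

\section{Introduction}

The index of quarter-BPS dyons in $\mathcal N=4$, $d=4$ string theory is known
exactly in a large class of models \cite{DVV,JS}. It jumps across walls of
marginal stability, on which a dyon decays into two half-BPS states
\cite{SenWalls}. For charges of unit torsion on $K3\times T^2$, these walls are
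the mirrors of a hyperbolic reflection group $W$, and crossing one of them
amounts to reflecting the charges \cite{CV}. Cheng and Hollands \cite{CH}
derived this group, together with the decomposition $PGL(2,\Z)=W\rtimes D_3$,
from the degenerations of a five-brane network and of its M-theory lift.

In the $\Z_N$ CHL orbifolds the picture is less complete. For twisted charges
of unit torsion, the group and an associated Borcherds algebra were found for
$N\le3$ in \cite{CD} and for $N=4$ in \cite{GK}. The chambers for $N=5,6$ were
described in \cite{Krishna,GS}. The walls of this sector have been organized by
continued fractions \cite{CNR}, and the finite chambers for $N\le 3$ underlie
recent work on single-centered indices \cite{Singh}. For $N>4$ a chamber has an
infinite symmetry group, which led the authors of \cite{CH} to suspect that the
dyon network does not exist there. For charges of higher torsion, or in other
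sectors, the individual decays and the jumps of the index are known in many
cases \cite{MMN,BSS1,BSS2,DGM,SenMacro,BCP}. We know of no classification of the
resulting arrangements of walls, or of the groups that they generate.

This paper gives such a classification. We show that the walls of any
quarter-BPS charge can be brought to a normal form, which depends on three
positive integers
\[
(M,D,R),\qquad \gcd(M,D)=1,\quad R^2\mid D,\quad M\mid N .
\]
These integers are a complete invariant, and every such triple occurs. There
are then three possibilities.
\begin{itemize}
\item If $D\nmid4$, the reflections in the walls generate a dense subgroup of
$PGL(2,\R)$.
\item If $(D,R)=(4,1)$, they generate a discrete group which does not preserve
the set of walls.
\item In all other cases the walls are exactly the mirrors of the Weyl group
$W_k$ of the lattice $U(k)\oplus A_1$, with $k=4M/D$.
\end{itemize}
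The group of \cite{CH} is $W_4$, and the twisted sector of the $\Z_N$ orbifold
has the group $W_{4N}$. A large orbifold order is therefore never an obstruction
to a wall-crossing group, whereas torsion usually is. The same trichotomy holds
in any $\mathcal N=4$ vacuum whose charge lattice is self-dual and generated by
half-BPS charges, for every charge that has a wall.

Our strategy has a geometric and an arithmetic part. First we let the strings of
the network feel the orbifold monodromy. The network still exists, but when one
of its legs shrinks it may fail to fall apart. The condition for it to fall
apart says that a certain projector maps one lattice into another. We then solve
this condition one prime at a time, using the tree of $p$-adic lattices.

The paper is organized as follows. Section \ref{sec:net} constructs the network
in the orbifold. Section \ref{sec:deg} identifies which of its degenerations are
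decays. Section \ref{sec:group} contains the classification, and derives from it
the group, the symmetry of a chamber and the rule for the effective charges. In
section \ref{sec:disc} we discuss what the argument leaves open.

\section{The Twisted Five-brane Network}\label{sec:net}

In this section we fix our conventions and show that a supersymmetric network
exists for every $N$. We follow the treatment of the untwisted network in
\cite{SenNet,BSS3,CH}. The idea of putting the CHL twist on the network goes
back to \cite{DG}.

A level-matched $\Z_N$ CHL model has the charge lattice \cite{PV,PVZ}
\begin{equation}
\cl=\Lambda_e\oplus\Lambda_m,\qquad \Lambda_e=\Lambda_m^*,\qquad
N\Lambda_e\subset\Lambda_m\subset\Lambda_e .
\end{equation}
The lattice $\Lambda_m$ has $U\oplus U(N)$ as an orthogonal summand, where
$U(k)$ is the even unimodular lattice of signature $(1,1)$ with its form
multiplied by $k$. We use the type IIB frame and let $A,B$ be the cycles of the
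torus. They span a plane $V$ with a flat metric. A charge is a tensor
\[
\gamma=A\otimes Q+B\otimes P,\qquad Q\in\Lambda_e,\quad P\in\Lambda_m,
\]
and $2\times2$ matrices act on the factor $V$. A half-BPS charge has rank one.
Throughout, $\gamma$ has rank two. We write
\[
\Gamma_0^\pm(K)=\left\{\smat abcd\in GL(2,\Z):\ K\mid c\right\}/\{\pm1\},
\]
and $\Gamma_0(K)$ for its subgroup of determinant one. The rational matrices of
determinant $\pm1$ that preserve $\cl$ form the group $\Gamma_0^\pm(N)$.

For $\xi\in V^*$ put $\gamma(\xi)=\xi(A)Q+\xi(B)P$, and let a subscript $R$
denote the right-moving projection. We stay away from the locus where $Q_R$ and
$P_R$ are parallel. The map $\xi\mapsto\gamma(\xi)_R$ then has a polar
decomposition
\begin{equation}\label{polar}
\gamma(\xi)_R=J\cz^{-1}\xi ,
\end{equation}
with $J$ an isometric embedding of $V$ and $\cz$ a positive quadratic form on
$V$. In an orthonormal basis, $\cz^{-1}$ is the square root of the Gram matrix
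$\Lambda_R$ of the right-moving charges, and the BPS mass is $\tr\cz^{-1}$. A
positive $2\times2$ matrix obeys $\sqrt X\propto X+\sqrt{\det X}\,\mathbf 1$. So
$\cz$ is proportional to the sum of the torus metric and $\Lambda_R^{-1}$, both
normalized to unit determinant. This is the moduli vector of \cite{CH}. We
identify its ray with the point $z$ of the upper half plane $\mathbb H$ that
solves $(z,1)\cz(z,1)^T=0$.

The effective strings on $K3$ have charges in an even unimodular lattice
$\Lambda_s$ of signature $(5,21)$. In the orbifold, a string charge transported
around the $B$-cycle is acted on by an isometry $g$ of order $N$, which fixes
every right-moving vector. Let $\pi$ be the orthogonal projection onto the
$g$-invariant subspace. Strings carry the charges with
\begin{equation}\label{stringcharges}
Q\in\pi(\Lambda_s)=(\Lambda_s^g)^*,\qquad P\in\Lambda_s^g .
\end{equation}
The remaining directions of $\cl$ are momenta and Kaluza--Klein monopoles.
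Statements about networks refer to the charges (\ref{stringcharges}), while
statements about walls will hold for all of $\cl$.

A network is a graph mapped to the torus. Each leg is straight, with
displacement $\ell_i\in V$, and carries a label $x_i\in\Lambda_s$. The labels
are conserved at the vertices, with the monodromy taken into account. In other
words, a network is a one-cycle with twisted coefficients. Its total charge
$\gamma=\sum\ell_i\otimes\pi(x_i)$ depends only on its homology class. Since
$x_R=\pi(x)_R$, its mass obeys
\begin{equation}\label{bound}
\sum_i|\ell_i|\,|x_{i,R}|\ \ge\ \sum_i(J\ell_i)\cdot x_{i,R}=\tr\cz^{-1}.
\end{equation}
The network is supersymmetric when each $J\ell_i$ is a non-negative multiple of
$x_{i,R}$.

To saturate the bound, recall from the reduction theory of binary forms that
there is a basis $u_1,u_2$ of $\Z^2$, with dual basis $\xi_1,\xi_2$, such that
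\begin{equation}\label{selling}
\cz=\sum_{i=1}^3t_i\,\xi_i\otimes\xi_i,\qquad \xi_3=-\xi_1-\xi_2,\qquad t_i\ge0 .
\end{equation}
For a fixed basis, these forms fill one triangle of the Farey tessellation of
$\mathbb H$. Put $\ell_i=t_i\cz^{-1}\xi_i$. Then $\sum\ell_i\otimes\xi_i$ is the
identity, so that
\[
\ell_1-\ell_3=u_1,\qquad \ell_2-\ell_3=u_2 .
\]
The three legs therefore close up into a graph with two vertices on the torus.

It remains to find the labels. The charge $\gamma$ is carried by a string along
$A$, whose label projects to $Q$, together with a string along $B$ with label
$P$. Our graph surjects onto the fundamental group of the torus, and hence onto
its first homology with any twisted coefficients. So this cycle can be moved
onto the graph. The resulting labels satisfy
$u_1\otimes\pi(x_1)+u_2\otimes\pi(x_2)=\gamma$ and $\sum\pi(x_i)=0$, which gives
$\pi(x_i)=\gamma(\xi_i)$. By (\ref{polar}) we then have
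$J\ell_i=t_i\,x_{i,R}$, as required.

An elementary BPS string also needs $x_i^2\ge-2$. We may shift the labels by
any cycle with labels in $\ker\pi$. Such cycles form a full lattice in the
corresponding real vector space, and this lattice depends only on the
monodromies along $u_1$ and $u_2$, for which there are finitely many choices. We
can thus arrange that $x_i^2\ge\gamma(\xi_i)^2-c_g$, with $c_g$ depending only on
$g$. All legs have positive norm once the form $\gamma(\xi)^2$ is positive
definite with a large enough minimum.

We conclude that \emph{for every $N$, every charge (\ref{stringcharges}) and
every $\cz$ there is a network that saturates the BPS bound}. Its shape is the
same as in the unorbifolded theory. The orbifold enters only through the labels.

\section{The Degenerations}\label{sec:deg}

We now locate the walls and compare them with the degenerations of the network.
As usual \cite{SenWalls,SenRare,SenMacro}, a wall is the locus of marginal
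stability of a splitting $\gamma=\gamma_1+\gamma_2$ into two half-BPS charges
in $\cl$.

Write $\gamma_i=u_i\otimes v_i$, with $u_i\in\Z^2$ primitive. Since $\gamma$ has
rank two, $u_1$ and $u_2$ are independent. Hence $\gamma_1=e\gamma$, where $e$ is
the projector onto $u_1$ along $u_2$. The splittings are therefore labeled by
\begin{equation}\label{E}
E(\gamma)=\{\,e\in M_2(\Q):\ e^2=e,\ \tr e=1,\ e\gamma\in\cl\,\},
\end{equation}
with $e$ and $1-e$ giving the same splitting.

In an orthonormal basis, the mass of $e\gamma$ is the sum of the singular values
of $e\cz^{-1}$. It is at least $\tr(e\cz^{-1})$, with equality exactly when this
matrix is symmetric and non-negative. Symmetry alone suffices, since it implies
$e\cz^{-1}=e\cz^{-1}e^T$. The traces for $e$ and $1-e$ add up to the mass of
$\gamma$. The wall is thus given by
\begin{equation}\label{mirror}
s^T\cz s=\cz,\qquad s=2e-1 .
\end{equation}
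It is the mirror of the reflection $s$, namely the geodesic in $\mathbb H$
joining the two eigenlines of $e$. The set $E(\gamma)$ lies in a lattice of
matrices, so only finitely many walls meet any compact set.

On the network side, a closed string along a primitive cycle $u=aA+bB$ needs a
label with $g^bx=x$. It then carries the charge $u\otimes\pi(x)$. We claim that
every half-BPS charge $u\otimes v$ of the form (\ref{stringcharges}) arises in
this way, provided that
\begin{equation}\label{H1}
\ker\,(1+g^d+\dots+g^{N-d})=(g^d-1)\Lambda_s\qquad
\text{for all } d\mid N,\ 1<d<N .
\end{equation}
Indeed, $av\in\pi(\Lambda_s)$ and $bv\in\Lambda_s^g$ imply that $v=\pi(x_0)$ for
some $x_0$, and that $dv\in\Lambda_s^g$ with $d=\gcd(b,N)$. If $d=N$ take
$x=x_0$, and if $d=1$ take $x=v$. Otherwise put $\Sigma=1+g+\dots+g^{d-1}$. The
vector $\Sigma x_0-dv$ lies in the kernel in (\ref{H1}), so it equals
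$\Sigma(g-1)y$ for some $y\in\Lambda_s$. Then $x=x_0-(g-1)y$ satisfies
$\pi(x)=v$ and $(g^d-1)x=(g-1)dv=0$.

Condition (\ref{H1}) is empty for prime $N$. It also holds for the remaining
symplectic automorphisms of $K3$, which have order $4$, $6$ or $8$. To see this,
let $L$ be the orthogonal complement of the invariants of $h=g^d$. The kernel in
(\ref{H1}) is $L$. By unimodularity $(h-1)\Lambda_s=(h-1)L^*$, and this has index
$\det(1-h|_L)/|L^*/L|$ in $L$. For $h$ of order $2$, $3$ and $4$, the Frame
shapes $1^82^8$, $1^63^6$ and $1^42^24^4$ give the determinants $2^8$, $3^6$ and
$2^{10}$. These are also the orders of $L^*/L$ \cite{GarSar}, so the index is
one.

In these models, then, each wall is a locus where $\gamma$ is carried by two
closed strings, with labels $x_1,x_2$ along $u_1,u_2$. Let $\xi_1,\xi_2$ be the
dual basis, which is now only rational. Near the wall
\[
\cz=t_1\,\xi_1\otimes\xi_1+t_2\,\xi_2\otimes\xi_2
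+t_3\,(\xi_1\pm\xi_2)\otimes(\xi_1\pm\xi_2),\qquad t_i\ge0,
\]
where $t_3$ vanishes on the wall and the sign distinguishes its two sides. The
construction of section \ref{sec:net} gives a supersymmetric network with loops
$u_1,\pm u_2$ and labels $x_1$, $\pm x_2$, $-(x_1\pm x_2)$. Its legs may cross
on the torus. Passing through the wall reverses $u_2$, which is the action of
$s$. This extends the basic degeneration of \cite{CH} to every wall.

There is also a second kind of degeneration. Suppose that $\cz$ reaches an edge
of the Farey tessellation whose projector is not in $E(\gamma)$. One leg of the
network (\ref{selling}) shrinks, and two loops touch at a point. They cannot both
be closed strings, since that would put $e\gamma$ in $\cl$. For every choice of
labels, a non-zero charge in $\ker\pi$ passes from one loop to the other. The
network stays connected and continues into the next triangle. We call this a
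\emph{flop}. For example, if $Q\notin\Lambda_m$, a network with loops $B$ and
$A+B$ always flops. Both loops have monodromy $g$, so closed strings along them
would have invariant labels and would give $Q\in\Lambda_m$.

\section{Deriving the Group}\label{sec:group}

This section contains the main results. We first describe the set $E(\gamma)$
at each prime and assemble the answers into a normal form. We then read off the
group generated by the reflections, the symmetry of a chamber, and the
consequences for the index.

\subsection{The Walls at One Prime}

The only property of the charge lattice that we need is that it is a finite
intersection of tensor products of lattices of full rank,
\begin{equation}\label{cap}
\cl=\bigcap_i H_i\otimes\Lambda_i,\qquad H_i\subset\Q^2 .
\end{equation}
For a CHL model two terms suffice,
\begin{equation}\label{capCHL}
\cl=(H_e\otimes\Lambda_e)\cap(H_m\otimes\Lambda_m),\qquad
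H_e=\Z\oplus\Z,\quad H_m=\tfrac1N\Z\oplus\Z .
\end{equation}
More generally, (\ref{cap}) holds for any rational charge lattice that is
self-dual under the Dirac pairing and generated by half-BPS charges. Indeed, a
generator $u\otimes v$ lies in some $H'\otimes\Lambda'\subset\cl$, obtained by
completing $u$ and $v$ to bases with sufficiently divisible vectors. So $\cl$ is
a finite sum of tensor products, and taking duals gives (\ref{cap}).

Define the rank two lattices
\[
C_i=\{(Q\cdot\lambda,\,P\cdot\lambda)^T:\ \lambda\in\Lambda_i^*\}\subset H_i .
\]
For a CHL model, the index $I=[H_e:C_e]$ is the torsion $\gcd(Q\wedge P)$,
computed in $\Lambda_e$. A projector belongs to $E(\gamma)$ exactly when
\begin{equation}\label{cond}
eC_i\subset H_i\quad\text{for all } i .
\end{equation}
This can be tested over the $p$-adic integers $\Z_p$, one prime at a time.

Recall that the lattices in $\Q_p^2$, taken up to scale, are the vertices of a
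tree \cite{Serre}. The distance $\delta$ between $\Z_p\oplus\Z_p$ and
$p^a\Z_p\oplus p^b\Z_p$ is $|a-b|$, and $GL(2,\Q_p)$ acts transitively on paths
of a given length. The lattices preserved by a projector $e$ form an infinite
line $\ca_e$. We use two standard properties of trees. Finitely many subtrees
that meet in pairs have a common vertex. A subtree that meets two disjoint
subtrees contains the shortest path between them, which we call their bridge.

A \emph{thick segment} of type $(r,q)$ is the set of vertices within distance
$r$ of a path of length $q$. Its diameter is $2r+q$. Such sets are familiar from
the theory of quaternion orders \cite{Tu,AC}. We derive the two facts about them
that we need.

First consider a single condition $eC\subset H$, where
$H/C\cong\Z/p^r\oplus\Z/p^{r+q}$. It holds exactly when some $e$-invariant
lattice $X$ lies between $C$ and $H$, since one can take $X=C+eC$. Let $v(X)$ be
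the $p$-adic valuation of the covolume. By the theory of elementary divisors,
$v(X)-v(Y)$ has the parity of $\delta(X,Y)$, and $X\subset Y$ exactly when
$\delta(X,Y)\le v(X)-v(Y)$. Hence a vertex $X$ has a representative between $C$
and $H$ exactly when
\[
\delta(C,X)+\delta(X,H)\le v(C)-v(H)=2r+q .
\]
Since $\delta(C,H)=q$, these vertices form the thick segment $S(C,H)$ of type
$(r,q)$ around the path from $C$ to $H$. We have shown that
\begin{equation}\label{meets}
eC\subset H\quad\Longleftrightarrow\quad \ca_e\ \text{meets}\ S(C,H).
\end{equation}

Second, a non-empty intersection of two thick segments $S,S'$ is a thick
segment. This is clear if one of them has $r=0$. Otherwise let $S_-,S'_-$ be
obtained by lowering both values of $r$ by one. A vertex lies in $S\cap S'$
exactly when the unit ball around it meets both $S_-$ and $S'_-$. If $S_-$ and
$S'_-$ intersect, this means that the ball meets $S_-\cap S'_-$, and the claim
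follows by induction. If they are disjoint, the ball must contain their bridge.
The bridge then has length one or two, and $S\cap S'$ is an edge or a vertex.

Now apply this to the sets $S_i=S(C_i,H_i)$, and write $e=\smat abc{1-a}$. There
are two cases.

\emph{(i) The $S_i$ have a common vertex.} Their intersection $S$ is a thick
segment, of type $(r,q)$ say, and $\ca_e$ meets every $S_i$ exactly when it
meets $S$. In a suitable basis $S=S(p^r\Z_p\oplus p^{r+q}\Z_p,\ \Z_p^2)$. By
(\ref{meets}) the condition becomes $a,c\in p^{-r}\Z_p$ and $b\in p^{-r-q}\Z_p$.
After conjugating by $\mathrm{diag}(p^{r+q},1)$ it reads
\begin{equation}\label{loc1}
a\in p^{-r}\Z_p,\qquad b\in\Z_p,\qquad c\in p^{-2r-q}\Z_p .
\end{equation}

\emph{(ii) Two of them, say $S_1$ and $S_2$, are disjoint.} Let $\beta$ be the
smallest subtree containing the bridges of all disjoint pairs. A line meeting
every $S_i$ must contain $\beta$. Conversely, $\beta$ meets every $S_i$: either
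$S_i$ belongs to a disjoint pair, or it meets both $S_1$ and $S_2$ and contains
their bridge. So the condition is $\beta\subset\ca_e$. If $\beta$ is not a path,
$\gamma$ has no walls at all. This never happens for (\ref{capCHL}), and we set
it aside. If $\beta$ is a path of length $j$, choose a basis in which it joins
$\Z_p^2$ to $\Z_p\oplus p^j\Z_p$. The condition becomes
\begin{equation}\label{loc2}
a\in\Z_p,\qquad b\in\Z_p,\qquad c\in p^j\Z_p .
\end{equation}

\subsection{The Normal Form}

Collect the local data into three integers,
\begin{equation}\label{MDR}
M=\prod_{\text{case (ii)}}p^{\,j},\qquad
D=\prod_{\text{case (i)}}p^{\,2r+q},\qquad
R=\prod_{\text{case (i)}}p^{\,r}.
\end{equation}
The products are finite, because all the lattices equal $\Z_p^2$ for almost all
$p$. Clearly $\gcd(M,D)=1$ and $R^2\mid D$. In a CHL model $M$ divides $N$, since
$H_e\in S_e$ and $H_m\in S_m$ are at a distance equal to the exponent of $p$ in
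$N$. Also $D$ divides $I$, since the diameter of $S_e$ is the exponent of $p$ in
$I$. Equations (\ref{loc1}) and (\ref{loc2}) are the local forms of the set
\begin{equation}\label{normal}
E(M,D,R)=\left\{\mat abc{1-a}:\ a\in\tfrac1R\Z,\ \ b\in\Z,\ \
c\in\tfrac MD\Z,\ \ a(1-a)=bc\right\}.
\end{equation}

We reached these forms by a separate change of basis $h_p$ at each prime, with
$h_p=1$ for almost all $p$. Let $\mathcal K_p\subset GL(2,\Z_p)$ be the
stabilizer of the local form. It is open, contains all diagonal matrices of
units, and equals $GL(2,\Z_p)$ for almost all $p$. The strong approximation
theorem says that, for such groups, there is an $h\in GL(2,\Q)$ lying in
$\mathcal K_ph_p$ for all $p$ at once. Therefore
\begin{equation}\label{main}
h\,E(\gamma)\,h^{-1}=E(M,D,R).
\end{equation}

The triple can be recovered from the walls. The set (\ref{normal}) contains the
elements $(a,b,c)=(0,0,0)$, $(1,0,0)$, $(1,1,0)$ and $(1,0,M/D)$, and also one
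with $a=M/R$. So the differences of its elements span the lattice of traceless
matrices with $(a,b,c)\in\frac1R\Z\oplus\Z\oplus\frac MD\Z$. The values of the
invariant form $a^2+bc$ on this lattice generate $\frac1D\Z$, which fixes $D$.
Its determinant fixes the reduced fraction $M/(DR)$, and hence $M$ and $R$.

Three examples will be useful.
\begin{enumerate}
\item \emph{Unit torsion.} If $I=1$, then $e$ is integral, and the only further
condition is $cQ\in\Lambda_m$. The triple is $(M,1,1)$, where $M$ is the order of
$Q$ in $\Lambda_e/\Lambda_m$. The twisted sector has $M=N$, and we recover the
walls of \cite{SenWalls}.
\item \emph{No orbifold.} For $N=1$ there is a single thick segment. The triple
is $(1,I,R)$, where $R$ is the largest integer dividing $\gamma$.
\item \emph{Rescaled charges.} Take $(jQ,j'P)$, where $(Q,P)$ has unit torsion
and $Q$ has order $M_0$. The conditions are $a\in\Z/\gcd(j,j')$, $b\in\Z/j'$ and
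$c\in M_0\Z/j$. Hence $M/D=M_0/(jj')$, and $R$ is the largest divisor of
$\gcd(j,j')$ whose square divides $D$.
\end{enumerate}
Every divisor $M_0$ of $N$ occurs in the last example. To see this, let $P,f$ be
a basis of the summand $U$, let $y\in U(N)^*$ have order $N$ modulo $U(N)$, and
take $Q=f+(N/M_0)y$. Choosing $M_0=M$, $j=R$ and $j'=D/R$ then realizes any
prescribed triple.

To summarize, \emph{the wall systems of the $\Z_N$ model, up to conjugation by
$GL(2,\Q)$, are in one-to-one correspondence with the triples $(M,D,R)$ such
that $M\mid N$, $\gcd(M,D)=1$ and $R^2\mid D$.}

\subsection{The Reflection Group}

Let $W$ be the group generated by the reflections $s=2e-1$, and put $k=4M/D$.
After conjugating (\ref{normal}) by $\mathrm{diag}(1,2)$, the reflections are
\begin{equation}\label{refl}
s=\mat lm{kn}{-l},\qquad l^2+kmn=1,\qquad m,n\in\Z,\quad l\in1+\tfrac2R\Z .
\end{equation}
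We denote such a matrix by $(l,m,n)$. Two of them are $s_1=(1,1,0)$ and
$s_2=(1,0,1)$, for which $\tr(s_1s_2)=2+k$.

Suppose first that $D\nmid4$, so that $k$ is not an integer. The set
(\ref{refl}) is cut out by congruence conditions, so it is invariant under
conjugation by some congruence subgroup $G'$ of $PSL(2,\Z)$. Thus $G'$ normalizes
$W$. As $G'$ acts irreducibly on $\mathfrak{sl}(2,\R)$, the Lie algebra of the
closure of $W$ is either zero or everything. Hence $W$ is discrete or dense.

Assume that it is discrete. Its orientation-preserving subgroup is non-trivial.
It is also non-abelian, since otherwise it would be cyclic, and $G'$ would
permute its one or two fixed points. The normalizer of a non-abelian Fuchsian
group is again Fuchsian \cite[\S2.3]{Katok}, so this normalizer contains $G'$
with finite index. Some power of $s_1s_2$ therefore lies in $PSL(2,\Z)$. This
makes the rational number $2+k$ an algebraic integer, which is a contradiction.
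So $W$ is dense.

If $D\mid4$, the matrices (\ref{refl}) are integral and $W$ is discrete.
Traceless $2\times2$ matrices with $s^2=1$ satisfy
\begin{equation}\label{conj}
s\,s'\,s=\tr(ss')\,s-s' .
\end{equation}
For $(D,R)=(4,1)$, the number $k$ is odd and all the walls have $l$ odd. But
$s_1s_2s_1$ has $l=1+k$, which is even. The reflection of one wall in another is
then not always a wall.

The remaining cases are $(D,R)=(1,1)$, $(2,1)$ and $(4,2)$. In the first two $k$
is even, so $l^2+kmn=1$ forces $l$ to be odd. In the last, $l$ is any integer.
In all three, (\ref{refl}) is the set of \emph{all} integer solutions of
$l^2+kmn=1$. These are the vectors of norm two, or roots, of the lattice $\Z^3$
with inner product
\[
(s,s')=\tr(ss')=2ll'+k(mn'+m'n),
\]
which is $U(k)\oplus A_1$. By (\ref{conj}) the set of roots is preserved by $W$.
The three cases correspond to $4\mid k$, to $k\equiv2$ mod $4$ and to odd $k$, so
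each positive integer $k$ comes from exactly one triple. We have derived the
following trichotomy:
\begin{equation}\label{tri}
\begin{array}{l|l}
D\nmid4 & W\text{ is dense in }PGL(2,\R)\\
(D,R)=(4,1) & W\text{ is discrete, but does not preserve the walls}\\
\text{otherwise} & W=W_k,\text{ the Weyl group of }U(k)\oplus A_1,\quad k=4M/D .
\end{array}
\end{equation}
In the last case $W_k$ acts simply transitively on the chambers, as does any
group generated by a locally finite and invariant set of mirrors \cite{Vinberg}.

On $K3\times T^2$, for example, the last case occurs only for torsion one, for
torsion two, and for twice a charge of torsion one. The groups are $W_4$, $W_2$
and $W_1$. Already for torsion three the reflections generate a dense group.

This failure is not caused by walls on which the index is constant. Take $N=1$
and let $Q,P$ span a positive definite plane. The jump across a wall is, up to
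sign, the Dirac product $\langle\gamma_1,\gamma_2\rangle$ times two sums of
half-BPS indices \cite{SenMacro}, and these sums are positive. The Dirac product
vanishes only if $s$ preserves the Gram matrix of $(Q,P)$, which happens for
finitely many walls. A dense $W$ contains an element of determinant one with
trace strictly between $0$ and $1$. Its trace is rational, so it is a rotation of
infinite order. It is a product of finitely many reflections. Each wall has a
finite stabilizer in $G'$, so conjugating by a suitable element of $G'$ moves all
of them off the exceptional walls. Hence the walls with a non-zero jump already
generate a non-discrete group.

\subsection{The Symmetry of a Chamber}

We now find the group that replaces the $D_3$ of \cite{CH}. If $4\mid k$, put
$K=k/4$ and $\nu=1$, and use the frame (\ref{normal}). The walls are then the
integral projectors with $K\mid c$. If $4\nmid k$, put $K=k$ and $\nu=2$, and use
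the frame (\ref{refl}). The walls are then all the reflections in
$\Gamma_0^\pm(K)$. In both cases $\Gamma_0^\pm(K)$ contains $W_k$ and permutes
the walls, so that
\begin{equation}\label{semi}
\Gamma_0^\pm(K)=W_k\rtimes\Delta_k ,
\end{equation}
where $\Delta_k$ is the stabilizer of a chamber $\cw$. Let $\omega$ be the number
of primes dividing $K$, and let $\psi=K\prod_{p\mid K}(1+1/p)$. The group
$\Gamma_0^\pm(K)$ has covolume $\pi\psi/6$ and Euler characteristic $-\psi/12$.

In the frame (\ref{refl}), the roots
\begin{equation}\label{three}
\alpha_0=(1,0,0),\qquad\alpha_1=(-1,1,0),\qquad\alpha_2=(-1,0,-1)
\end{equation}
have the mirrors $\mathrm{Re}\,z=0$, $\mathrm{Re}\,z=\frac12$ and
$|z-\frac1k|=\frac1k$. For $k=2$ and $k=3$ these bound a triangle with angles
$(\frac\pi k,0,0)$, whose area is $\pi\psi/6$. For $k=1$ we have
$W_1=PGL(2,\Z)$, the Weyl group of the algebra of \cite{FF}, with angles
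$(\frac\pi2,\frac\pi3,0)$. So $\Delta_k$ is trivial for $k\le3$.

For $k\ge4$ no two walls cross. A crossing needs $\tr(ss')\in\{0,\pm1\}$, while
$\tr(ss')^2\equiv4$ mod $k$. This leaves only $k=4$, where $\tr(ss')\equiv2$ mod
$4$. Thus $W_k$ is a free product of copies of $\Z_2$, one for each wall of
$\cw$.

Next we count the projectors, or oriented walls, modulo $\Gamma_0(K)$, which acts
freely on them. Write $e=u\,\xi^T$ with $u=(x,y)^T$ primitive and $\xi\cdot u=1$.
Let $p$ divide $K$, and suppose that $p$ is odd if $\nu=2$. Then $e$ is
$p$-integral, and its entry $c=y\xi_1$ is divisible by the full power of $p$ in
$K$. As $p$ cannot divide both $y$ and $\xi_1$, that power divides exactly one of
them. Using $4\nmid K$ when $\nu=2$, we see that $d=\gcd(y,K)$ is coprime to
$K/d$.

There are $2^\omega$ classes of such cusps $x/y$. They are the images of $\infty$
under the Atkin--Lehner involutions. These involutions normalize the ring of
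integer matrices with $K\mid c$, and hence preserve the walls. The projectors
ending at $\infty$ are $\smat1b00$ with $b\in\frac1\nu\Z$, and they form $\nu$
orbits under $b\to b+1$. In total there are $\nu\,2^\omega$ orbits.

Take a torsion-free normal subgroup of $\Gamma_0^\pm(K)$, of finite index $i$ and
contained in $\Gamma_0(K)$. Its quotient surface has Euler characteristic
$-i\psi/12$, and the walls descend to $i\nu2^\omega/4$ disjoint arcs on it.
Cutting along an arc raises the Euler characteristic by one. The cut surface is
a cover of $\cw/\Delta_k$ of degree $i$, and $\cw$ is contractible. Therefore
\begin{equation}\label{euler}
\chi(\Delta_k)=\frac{\nu\,2^\omega}{4}-\frac{\psi}{12}\qquad(k\ge4).
\end{equation}
The cut surface also shows that $\Delta_k$ is finitely generated and virtually
free. So it is finite of order $1/\chi$ if $\chi>0$, it is virtually $\Z$ if
$\chi=0$, and it contains a free group of rank two if $\chi<0$.

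To find the sign, compare $3\nu$ with $\psi/2^\omega=\prod p^{f-1}(p+1)/2$, the
product being over the prime powers $p^f$ in $K$. For $\nu=1$ one finds $\chi>0$
for $K=1,2,3$ and $\chi=0$ for $K=4,5,6$. For $\nu=2$ one finds $\chi>0$ for
$K=5,6,7,10$ and $\chi=0$ for $K=9,11,14,15$. In all other cases $\chi<0$. When
$\Delta_k$ is infinite, so is the number of walls of $\cw$. When it is finite and
$k\ge4$, the chamber is an ideal polygon of area $|\Delta_k|\pi\psi/6$. The finite
chambers are thus the following ten:
\begin{equation}\label{table}
\begin{array}{c|cccccccccc}
k&1&2&3&4&5&6&7&8&10&12\\\hline
\text{walls}&3&3&3&3&4&4&6&4&8&6\\
|\Delta_k|&1&1&1&6&2&1&3&4&2&6
\end{array}
\end{equation}
The entries $k=4,8,12$ are the triangle, square and hexagon of \cite{CD}. Which of
these lattices have a finite chamber can also be read from Nikulin's
classification \cite{Nikulin}. What is new is their appearance as the complete
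list of finite dyon chambers with a wall-crossing group. For instance, twice a
twisted charge of unit torsion has $k=N$, by example 3. Its chambers are finite
polygons in all the geometric models $N\le8$.

For the twisted sector itself, $k=4N$, we can give the group explicitly. Let
$N\ge2$. The map $z\to1-\bar z$ preserves the Farey triangle $(0,1,\infty)$, and
hence the chamber containing it. So $\Delta_{4N}=\Delta^+\rtimes\Z_2$, and
$\cw/\Delta^+$ is the modular curve $\mathbb H/\Gamma_0(N)$ cut along the walls.
These are $2^{\omega-1}$ disjoint arcs, joining the cusps $d$ and $N/d$ in pairs
and avoiding the elliptic points. Suppose that the curve has genus $g_0$, $c_0$
cusps, and $\epsilon_2,\epsilon_3$ elliptic points of order $2$ and $3$. The cut
curve has $c_0-2^{\omega-1}$ punctures, and so
\begin{equation}\label{free}
\Delta^+\cong\Z^{*(2g_0+c_0-2^{\omega-1}-1)}*\Z_2^{*\epsilon_2}*\Z_3^{*\epsilon_3}.
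\end{equation}
For $N=2,\dots,8$ this is $\Z_2$, $\Z_3$, $\Z$, $\Z_2*\Z_2$, $\Z$, $\Z_3*\Z_3$ and
$\Z*\Z$.

Finally we ask when there is a Weyl vector, that is, a vector $\rho\in\R^3$ with
$(\rho,\alpha)=-1$ for every simple root $\alpha$. It exists for $k\le4$, where
the chamber is a triangle, and for $k=8,12,16$ by \cite{CD,GK}. For $k\ge4$, the
mirror of $\alpha_0$ is adjacent to that of $\alpha_1$ at $\infty$ and to that of
$\alpha_2$ at $0$. The roots (\ref{three}) are therefore simple, and they force
\[
\rho=\left(-\tfrac12,\tfrac2k,-\tfrac2k\right),\qquad
\rho^2=\frac{k-16}{4k}\,\mathbf 1 .
\]
Being unique, $\rho$ is fixed by the orientation-preserving elements of
$\Delta_k$. All other values of $k$ are now excluded.
\begin{itemize}
\item For $k>16$, $\rho$ is spacelike, so it has a positive product with the
future null vectors along some arc of the boundary. There are walls shrinking to
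a point of this arc. Their positive roots eventually have $(\rho,\alpha)>0$, which
is impossible for a sum of simple roots.
\item For $k=9,11,13,14,15$, the infinite discrete group $\Delta_k$ would fix a
point of $\mathbb H$.
\item For $k=5,7,10$, the group $\Delta_k$ is finite, non-trivial and without
reflections. So $\rho$ commutes with an elliptic element of $PSL(2,\Z)$, and
$\rho^2$ must be $-1$ or $-3$ times a rational square. It is instead $-55$, $-7$
and $-15$ times a square.
\item For $k=6$, the fourth wall joins $\frac13$ to $\frac12$. Its root
$(-5,2,-2)$ has product $-3$ with $\rho$.
\end{itemize}
A Weyl vector thus exists exactly for $k=1,2,3,4,8,12,16$. For the general theory
of such lattices see \cite{GN}.

\subsection{Chambers and Effective Charges}

We can now describe the moduli space. For unit torsion, each Farey triangle
carries a network (\ref{selling}), and each of its edges is either a decay or a
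flop. A chamber is a maximal union of triangles joined by flops. For $M=1$ there
are no flops, and a chamber is a single triangle, as in \cite{CH}. For $M\ge4$ a
chamber contains infinitely many triangles. Its infinite symmetry group permutes
these networks, and is not the symmetry group of any one of them. This resolves
the puzzle about $N>4$.

To compare the indices in different chambers, return to the original frame and
suppose that $W=W_k$ lies in $\Gamma_0^\pm(N)$. The roots (\ref{three}) span
$U(k)\oplus A_1$, and mapping $\cl$ into itself is a linear condition on $s$. So
it is enough to test these three reflections. The inclusion holds in the
following cases.
\begin{itemize}
\item For unit torsion it holds exactly when $N\mid2M$, since the lower left
entries of the reflections generate $2M\Z$. This includes every twisted sector.
\item It holds for twice a twisted charge of unit torsion, since $2e$ is then
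integral with lower left entry divisible by $N$.
\item It holds in all three cases on $K3\times T^2$, since there $2H_e\subset C_e$
and so $2e$ is integral.
\end{itemize}

We use as physical input that the index $\Omega$ is constant on each chamber, and
that it is invariant under parity and under $\Gamma_0(N)$. An element of
$\Gamma_0(N)$ may have to be accompanied by an isometry of $\Lambda_e$
\cite{PV,PVZ}, which changes neither $\cz$ nor the walls. For $w\in W_k$,
definition (\ref{E}) gives
\[
E(w^{-1}\gamma)=w^{-1}E(\gamma)\,w=E(\gamma).
\]
The charge $w^{-1}\gamma$ therefore has the same chambers as $\gamma$. Every
chamber is $w\cw$ for a unique $w$, and the duality $w^{-1}$ gives
\begin{equation}\label{index}
\Omega(\gamma;\,w\cw)=\Omega(w^{-1}\gamma;\,\cw).
\end{equation}
The index in every chamber is thus the index in one fixed chamber, evaluated on
an effective charge. This extends the correspondence of \cite{CH} between
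chambers, group elements and effective charges to all the cases listed above.

\section{Discussion}\label{sec:disc}

We have classified the walls of all quarter-BPS charges in the level-matched
cyclic CHL models, and found exactly when they are the mirrors of a reflection
group. That group always belongs to the single family $W_k$. When there is no
such group, the walls still have a simple structure. Choosing one vertex of the
thick segment $S$ at each prime dividing $D$ writes $E(\gamma)$ as a finite union
of conjugates of $E(M,1,1)$. This resembles the known formulas for the index at
higher torsion, which are finite sums of unit torsion terms \cite{BSS2,DGM,BCP}.

Several things do not follow from our argument. The walls are defined by charge
quantization and the mass formula. For a particular charge the index may be
constant across some of them, and we have examined this only for $N=1$. Our
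networks are classical type IIB configurations, and we have not derived a
partition function from them. When $W_k$ is not contained in $\Gamma_0^\pm(N)$, as
for unit torsion charges with $M=1$ in the $\Z_3$ model, it still labels the
chambers, but we do not claim (\ref{index}). Orbifolds that are non-cyclic or not
level-matched are covered only if their lattices satisfy (\ref{cap}), which we
have not checked.

Lastly, we have not constructed an algebra. An ordinary denominator identity with
these simple roots needs a Weyl vector in the three-dimensional charge space, and
this leaves seven values of $k$. It excludes the twisted sectors with $N\ge5$,
though not the more general algebras proposed in \cite{GS}. It allows the values
$k=1,2,3$, which are realized by doubled charges in the models with $N=1,2,3$. It
would be interesting to know whether the indices of those charges are governed by
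algebras with these Weyl groups.

\end{document}
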